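\documentclass{article}

\title{$P$-adic $L$-functions: $t$-motives and the conjecture of Caruso and Gazda}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}_P}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\tors}{\mathrm{tors}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
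\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
Caruso and Gazda conjectured that the order at $z=1$ of the $P$-adic $L$-series of an Anderson $t$-motive, with the local factor at $P$ put back, is independent of $P$. We prove this for every $t$-motive, with no condition on its rank or weights, at all primes of good reduction where the local polynomial does not vanish at $1$. We also compute the order in terms of rational differential forms. We show that the conjecture can fail where the local polynomial vanishes, and that outside weight zero the predicted order is still an upper bound at every prime.
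\end{abstract}

\tableofcontents

\section{Introduction}

Let $\F_q$ be the field with $q$ elements and $p$ its characteristic. Put $A=\F_q[\theta]$ and $K=\F_q(\theta)$. By a prime we mean a monic irreducible element of $A$. The basic examples of $P$-adic $L$-series are the twisted Carlitz zeta values
$$\zeta_P(n,z)=\prod_{Q\neq P}\left(1-Q^{-n}z^{\deg Q}\right)^{-1},\qquad n\geq 1.$$
Krell Calvo \cite{KC} recently showed that they have a simple zero at $z=1$ when $q-1\mid n$. The argument moves the problem to $P=\theta$ by proving a case of a general conjecture of Caruso and Gazda. That conjecture is the subject of this paper.

We write $x$ for the variable of the base and keep $\theta$ for the coefficients. A \textit{$t$-motive} $M$ is then given by an invertible matrix $\Phi$ over $\F_q(x)[\theta,(\theta-x)^{-1}]$, which defines the operator $\tau(m)=\Phi\cdot m(x^q)$. At each prime $Q$ it has a local polynomial $Z_Q(M,z)\in K[z]$, and
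$$L_P(M,z):=\prod_{Q\neq P}Z_Q(M,z)^{-1}\in K[[z]]$$
is a $P$-adic entire function. For $\Phi=(\theta-x)^{-n}$ this is $\zeta_P(n,z)$.

\begin{conj}[Caruso--Gazda \cite{CG}]
The order of $L_P(M,z)/Z_P(M,z)$ at $z=1$ is independent of $P$.
\end{conj}

This is clear when $\Phi$ has no pole at $x=\theta$, since the $L$-series are then polynomials. Drinfeld modules over $A$ are treated by Lucas in \cite[Section 6]{Luc}, and a family of Anderson modules of rank $1$ in \cite{KC}. In these cases the regulator is a single $P$-adic logarithm. For general Anderson modules, Caruso, Gazda and Lucas give a lower bound for the order \cite[Theorem 4.14]{CGL}. The difficulty is the upper bound. Class formulas \cite{Laf,Luc,CGL} relate $L$-values to determinants of logarithms, and one must prove that such a determinant is nonzero, as in Leopoldt's conjecture.

We first describe the answer. Let $k$ be an algebraic closure of $K$, and let $N_1,\ldots,N_l$ be the simple constituents of $M\otimes k(x)$. To each $N_i$ we attach a space $W(N_i)$ of rational differential forms with a Cartier operator $\kappa$. Its $k[\kappa]$-torsion has finite dimension over $k$. Put $h(N_i,z)=\det(1-z\kappa\mid W(N_i)_\tors)$ and
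\begin{equation}\label{eq:H}
H(M,z):=\prod_i h(N_i,z)\cdot\prod_i Z_\infty(N_i,z)\cdot\prod_Q\frac{\prod_iZ_Q(N_i,z)}{Z_Q(M,z)}.
\end{equation}
This is a polynomial, and it does not involve $P$. The last two factors are local and give the trivial zeros. The first plays the role of the Mordell--Weil group in the conjecture of Birch and Swinnerton-Dyer. Set
$$r(M):=\ord_{z=1}H(M,z),$$
and call $P$ \textit{exceptional} if $Z_P(M,1)=0$.

\begin{theoremA}[Theorem \ref{th:main}]\label{th A}
Let $M$ be any $t$-motive and $P$ a prime of good reduction. Then $L_P(M,z)/H(M,z)$ is entire, and each of its zeros is either transcendental over $K$ or a root of $Z_P(M,z)$. In particular, if $P$ is not exceptional, then
$$\ord_{z=1}L_P(M,z)=r(M).$$
\end{theoremA}

Thus the conjecture holds on the set of good non-exceptional primes. The factor $Z_P$ in its statement is meant to account for the exceptional primes. It does not, and the conjecture as stated is false for every $q$.

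\begin{theoremA}[Theorem \ref{th:counter}]\label{th B}
Let $M$ be given by $\tau e_1=(\theta-x)e_2$ and $\tau e_2=(\theta-x)^{-1}e_1$. It has good reduction everywhere. Let $P$ be a prime of degree $d$. If $d$ is even, then $L_P(M,z)/Z_P(M,z)$ has no pole at $z=1$. If $d$ is odd, and either $p\nmid d$ or the roots of $P$ have nonzero sum, then it has a pole of order $p^{v_p(2d)}$.
\end{theoremA}

One inequality survives. We say that $N_i$ has \textit{weight zero} if some positive tensor power of its determinant is trivial.

\begin{theoremA}[Theorem \ref{th:main}]\label{th C}
If no constituent of $M$ has weight zero, then for every prime $P$, including the bad and the exceptional ones,
$$\ord_{z=1}\big(L_P(M,z)/Z_P(M,z)\big)\leq r(M).$$
\end{theoremA}

These results hold for a class of modules larger than $t$-motives. In Section \ref{sec:dirichlet} we work out the rank one example of Dirichlet--Goss $L$-series, which answers the question raised in \cite{KC}.

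Let us outline the proof. By Anderson's trace formula, the zeros of $L_P$ come from $P$-adic analytic eigenforms of $\kappa$. Such a form may have poles at all the points $\theta^{q^j}$, and we must show that it is in fact rational. The residue theorem shows that its residues are orthogonal to the $P$-adic logarithms of certain extension classes. These classes generalize the Stark units of Anglès and Tavares Ribeiro \cite{ATR}. Mahler's method, in the form proved by Fernandes \cite{Fer}, then turns the non-vanishing of their regulator into a statement about an orbit of a Galois group.

Outside weight zero this group contains enough translations to conclude. In weight zero it need not, because reductive groups in characteristic $p$ have non-split extensions. There we use the Frobenius at $P$ to show that the logarithms are fixed by a maximal torus, and we conclude from the fact that such vectors have closed orbits (Proposition \ref{prop:transversal}).

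Several ideas come from earlier work. Mahler's method was applied to Carlitz logarithms by Denis \cite{Den}. The use of Galois groups and of their unipotent radicals follows Papanikolas \cite{Pap} and Chang--Papanikolas \cite{CP}; see \cite{Che,Mat} for transcendence results at finite places. Anglès, Taelman and Bosser \cite{AT} proved a case of Leopoldt's conjecture for the Carlitz module by transcendence.

We have not been able to remove the hypothesis in Theorem \ref{th C}.

\begin{question}
Does the inequality of Theorem \ref{th C} hold at the bad and the exceptional primes when $M$ has a constituent of weight zero?
\end{question}

\section{Background and notation}

We use the following notation:
\begin{itemize}
\item $k$ is an algebraic closure of $K$, and $\sigma$ is the $k$-linear map $f(x)\mapsto f(x^q)$ on $k(x)$;
\item a \textit{point} is an element of $\PP^1(k)$, and it is \textit{periodic} if it lies in $\PP^1(\overline{\F}_q)$;
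\item a \textit{place} is either $\{\infty\}$ or the set of roots of a prime;
\item $\theta_j:=\theta^{q^j}$ for $j\in\Z$;
\item $k_\alpha$ is the completion of $k(x)$ at a point $\alpha$, and $\m_\alpha$ is the maximal ideal at $\alpha$;
\item $\CP$ is the completion of an algebraic closure of $K_P$, and we fix an embedding $k\subset\CP$ over $K$.
\end{itemize}

A \textit{$\tau$-module} is a finite-dimensional $k(x)$-vector space $N$ with a $\sigma$-semilinear map $\tau$ whose image spans $N$. They form a rigid abelian tensor category, whose unit $\mathbf 1$ has endomorphism ring $k$. Note that $\tau$ maps $N\otimes k_{\alpha^q}$ to $N\otimes k_\alpha$.

Fix a basis of $N$, and let $\ord_\alpha(m)$ be the least order at $\alpha$ of a coordinate of $m$. There is a constant $c$ with $|\ord_\alpha(\tau m)-q\ord_{\alpha^q}(m)|\leq c$ for all $\alpha$ and all $m\neq0$. So the limit
$$\nu_\alpha(m):=\lim_{j\to\infty}q^{-j}\ord_{\alpha^{1/q^j}}(\tau^jm),\qquad m\in N\otimes k_\alpha,$$
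exists. It does not depend on the basis, and it satisfies
\begin{equation}\label{eq:nu}
|\nu_\alpha-\ord_\alpha|\leq c,\qquad \nu_\alpha(\tau m)=q\,\nu_{\alpha^q}(m).
\end{equation}
Hence $N_\alpha:=\{m\in N:\nu_\alpha(m)\geq0\}$ is a lattice at $\alpha$, and $m\in N_{\alpha^q}$ if and only if $\tau m\in N_\alpha$. We write $\Nh_\alpha$ for its completion.

For a place $v$, put $\Nh_v=\prod_{\alpha\in v}\Nh_\alpha$ and
$$Z_v(N,z):=\det\nolimits_k\big(1-z\tau\mid\Nh_v/\m_v\Nh_v\big).$$
The lattice $\Nh_v$ is the largest $\tau$-stable lattice at $v$. So for a $t$-motive it comes from the maximal model, and $Z_Q$ is the local polynomial of \cite[Section 1.2]{CG}. We put
$$L_P(N,z):=\prod_{Q\neq P}Z_Q(N,z)^{-1},\qquad\Lambda_P(N,z):=L_P(N,z)/Z_\infty(N,z).$$

The map $\tau$ is topologically nilpotent on $\m_v\Nh_v$. So for $\lambda\in k^\times$, reduction identifies the generalized $\lambda$-eigenspace of $\tau$ on $\prod_{\alpha\in v}N\otimes k_\alpha$, which lies in $\Nh_v$, with the one on $\Nh_v/\m_v\Nh_v$. These eigenspaces are left exact in $N$. It follows that $Z_v(N,z)$ divides the product of the $Z_v$ of the constituents of $N$.

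\begin{defin}
Let $S$ be a set of points stable under $\alpha\mapsto\alpha^{1/q}$. A $\tau$-module is \textit{good on $S$} if it is the generic fibre of a vector bundle $\cN$ on $\PP^1_k$ such that $\tau\cN_\alpha$ generates $\cN_{\alpha^{1/q}}$ for all $\alpha\in S$. When $S$ is a place we speak of \textit{good reduction}.

A $\tau$-module is \textit{admissible} if it is the generic fibre of a vector bundle $\cN$ such that $\tau\cN_{\alpha^q}\subset\cN_\alpha$ for all non-periodic $\alpha\neq\theta$.
\end{defin}

If $M$ is a $t$-motive, then $M\otimes k(x)$ is admissible. Subquotients of admissible modules are admissible. For admissible $N$ we always fix such a bundle $\cN$. After changing it at finitely many points, we assume that $\cN_\alpha=N_\alpha$ for all periodic $\alpha$.

An \textit{adele} of $N$ is a family $y_\alpha\in N\otimes k_\alpha$ with $\ord_\alpha(y_\alpha)\geq0$ for almost all $\alpha$.

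\begin{lemma}\label{lem:lattices}
\begin{enumerate}
\item If an adele satisfies $y_\alpha-\tau y_{\alpha^q}\in\Nh_\alpha$ for all $\alpha$, then $y_\alpha\in\Nh_\alpha$ for all $\alpha$.
\item The modules good on $S$ are stable under sums, tensor products, duals and subquotients. On them, $N\mapsto N_\alpha$ is an exact tensor functor for each $\alpha\in S$.
\item Let $N$ be admissible. Then $\cN_\alpha\subset N_\alpha$ unless $\alpha=\theta_j$ with $j\geq1$, and $\m_\alpha\cN_\alpha\subset N_\alpha\subset\cN_\alpha$ for almost all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\nu=\inf_\alpha\nu_\alpha(y_\alpha)$. By \eqref{eq:nu} we have $\nu>-\infty$ and $q\nu\geq\min(\nu,0)$. So $\nu\geq0$.

2. If $\cN$ is as in the definition, then $N_\alpha=\cN_\alpha$ on $S$. The condition passes to sums, tensor products and duals of bundles. It passes to the bundles induced on a submodule and on the quotient, because the diagonal blocks of an invertible block triangular matrix are invertible.

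3. The first inclusion follows from the definition of $\nu_\alpha$. For the others, fix $j$ with $q^j>c$. For almost all non-periodic $\alpha$, the matrix of $\tau$ is regular and invertible at $\alpha^{1/q},\ldots,\alpha^{1/q^j}$. Then \eqref{eq:nu} gives $|\nu_\alpha-\ord_\alpha|\leq cq^{-j}<1$.
\end{proof}

By part 2, $Z_Q$ is multiplicative along a composition series when $Q$ is a prime of good reduction. So the last product in \eqref{eq:H} is a finite product of polynomials.

For $N$ admissible and $j$ large, put
$$\Lie_j(N):=\cN_{\theta_j}/N_{\theta_j}.$$
For large $j$ the map $\tau$ is bijective on the fibres of $\cN$, so it induces a bijection $\Lie_{j+1}(N)\to\Lie_j(N)$. We write $n=n(N)$ for the common dimension.

\section{Differential forms and Stark units}

In this section $N$ is admissible. The $k$-linear Cartier operator is given by
$$\cC\Big(\sum_{i=0}^{q-1}f_i(x^q)x^i\,dx\Big)=f_{q-1}(x)\,dx.$$
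A \textit{form} is a $k(x)$-linear map $\omega:N\to k(x)\,dx$. We define $(\kappa\omega)(m)=\cC(\omega(\tau m))$, so that
\begin{equation}\label{eq:adj}
\Res_{\alpha^q}(\kappa\omega)(y)=\Res_\alpha\omega(\tau y),\qquad y\in N\otimes k_{\alpha^q}.
\end{equation}
A form is \textit{regular on} a lattice at $\alpha$ if its values on that lattice have no pole at $\alpha$. Let $W=W(N)$ be the space of forms that are regular on $N_\alpha$ for every point $\alpha$. It is stable under $\kappa$.

\begin{prop}\label{prop:rank}
The $k[\kappa]$-module $W$ is finitely generated of rank $n$.
\end{prop}

\begin{proof}
For large $J$, let $\cL_J$ be the bundle with stalk $\cN_{\theta_j}$ at $\theta_j$ for $j>J$, and with stalk $N_\alpha$ at all other points. It exists by Lemma \ref{lem:lattices}.3. The space $W$ is the increasing union of the finite-dimensional spaces $W_J=H^0(\cL_J^\vee\otimes\Omega^1)$, and $\kappa W_J\subset W_{J+1}$.

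The inclusion $\cL_{J+1}\subset\cL_J$ has colength $n$, and the spaces $H^0(\cL_J)$ are eventually constant. By Riemann--Roch, $\dim W_{J+1}/W_J=n$ for large $J$. So the residue at $\theta_J$ identifies $W_J/W_{J-1}$ with the dual of $\Lie_J(N)$. By \eqref{eq:adj}, $\kappa$ induces a bijection $W_J/W_{J-1}\to W_{J+1}/W_J$. Hence $W_{J+1}=W_J+\kappa W_J$ for large $J$. This gives finite generation, and the growth of $\dim W_J$ gives the rank.
\end{proof}

\begin{defin}
Put $h(N,z):=\det(1-z\kappa\mid W_\tors)$. A \textit{Stark unit} of $N$ is a $k$-linear form on $W$ that kills $W_\tors$ and $(\kappa-1)W$.
\end{defin}

The Stark units form a space of dimension $n$. We now represent them by extensions of $\tau$-modules.

\begin{prop}\label{prop:units}
For every Stark unit $\mu$ there are $b\in N$ and an adele $(y_\alpha)$ such that:
\begin{enumerate}
\item $\mu(\omega)=\sum_\alpha\Res_\alpha\omega(y_\alpha)$ for all $\omega\in W$;
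\item $y_\alpha-\tau y_{\alpha^q}-b$ is zero for non-periodic $\alpha$, and lies in $\Nh_\alpha$ for periodic $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W'$ be the space of forms that are regular on $N_\alpha$ for all periodic $\alpha$. Suppose $\omega\in W'$ and $(\kappa-1)\omega\in W$. The set $S$ of points $\alpha$ where $\omega$ is not regular on $N_\alpha$ is finite, contains no periodic point, and satisfies $S\subset S^q$. So it is empty. Thus $W/(\kappa-1)W$ injects into $W'/(\kappa-1)W'$, and $\mu$ extends to a $\kappa$-invariant linear form on $W'$.

In a fixed basis of $N$, a form is determined by its polar parts, since $\PP^1$ has no regular differentials. So this extension is given by the formula in 1 for some adele $(y_\alpha)$. By \eqref{eq:adj}, the adele $a_\alpha=y_\alpha-\tau y_{\alpha^q}$ is orthogonal to $W'$.

Let $\cL$ be a bundle with generic fibre $N$, with stalks $N_\alpha$ at the periodic points, and with $H^0(\cL)=0$. By Serre duality, the class of $(a_\alpha)$ in $H^1(\cL)$ is zero. So there is a unique $b\in N$ with $a_\alpha-b\in\widehat{\cL}_\alpha$ for all $\alpha$. By uniqueness, $b$ does not change when we shrink $\cL$ at a non-periodic point. This gives 2.
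\end{proof}

Both properties persist if we change $y_P=(y_\zeta)_{P(\zeta)=0}$ by an element of $\Nh_P$. Choose a basis $\mu_1,\ldots,\mu_n$ of the Stark units, with corresponding pairs $(b_i,y_i)$. Define
$$\Nt:=N\oplus\bigoplus_{i=1}^nk(x)e_i,\qquad\tau e_i=e_i+b_i.$$

\begin{lemma}\label{lem:nonsplit}
Every $\tau$-invariant element of $\Nt$ lies in $N$. If $N$ has good reduction at $P$, then so has $\Nt$.
\end{lemma}

\begin{proof}
The image in $\Nt/N$ of an invariant element has constant coordinates. So it is $m+\sum c_ie_i$ with $c_i\in k$ and $m-\tau m=\sum c_ib_i$. By Lemma \ref{lem:lattices}.1, the adele $\sum c_iy_i-m$ lies in $\prod\Nh_\alpha$. By the residue theorem $\sum c_i\mu_i=0$, so all $c_i$ vanish.

For the second statement, choose $m_i\in N$ congruent to $y_{i,P}$ modulo $\Nh_P$. Then $e_i+m_i$ is fixed by $\tau$ modulo $\Nh_P$. We take the lattice generated by these elements and by the lattice of $N$.
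\end{proof}

\section{Non-vanishing of the $P$-adic regulator}

\subsection{The Galois group}

For a $\tau$-module $X$, let $\bV(X)$ be the $k$-vector space of families $u_j\in X\otimes k_{\theta_j}$, $j\in\Z$, such that $\tau u_{j+1}=u_j$ for all $j$ and $\ord_{\theta_j}(u_j)\geq0$ for large $j$.

For large $j$, the evaluation $u\mapsto u_j(\theta_j)$ is a bijection onto $k^{\dim X}$. Indeed, the matrix of $\tau$ is regular and invertible at $\theta_j,\theta_{j+1},\ldots$. So one value determines all the later values $\bar u_{j+i}$, and $u_j=\lim_i\tau^i\bar u_{j+i}$. Hence $\bV$ is a fibre functor. We write $G_X$ for the group of the Tannakian category generated by $X$ \cite{DM}, and $G_X^0$ for its identity component. Put
$$\Fil\bV(X):=\{u:u_j\in\widehat X_{\theta_j}\}.$$
The condition does not depend on $j$.

\begin{lemma}\label{lem:gamma}
The group $G_X$ is smooth. There is $\gamma\in G_X^0(k((s)))$ such that
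$$\Fil\bV(X)=\{u\in\bV(X):\gamma u\in\bV(X)[[s]]\}.$$
\end{lemma}

\begin{proof}
Let $R$ be the ind-object that corresponds to the regular representation $k[G_X]$. It is the coordinate ring of a $G_X$-torsor over $k(x)$, and $\tau$ is a ring endomorphism of it. Its nilradical is $\tau$-stable, so it corresponds to a proper translation-invariant ideal of $k[G_X]$. Thus $R$ is reduced. Now $\tau$ gives a ring isomorphism $k(x)\otimes_{\sigma}R\simeq R$, and $\sigma$ is isomorphic to the inclusion $k(x)\subset k(x)^{1/q}$. So $R$ is geometrically reduced, and $G_X$ is smooth.

Choose $j_0$ such that $X$ is good on $\{\theta_j:j\leq j_0\}$, and put $s=x-\theta_{j_0}$. By Lemma \ref{lem:lattices}.2, $X'\mapsto\widehat{X'}_{\theta_{j_0}}$ is a fibre functor over $k[[s]]$ on the category generated by $X$. Torsors under the smooth group $G_X$ over $k[[s]]$ are trivial, so this functor is isomorphic to $\bV\otimes k[[s]]$. The map $u\mapsto u_{j_0}$ is a second isomorphism between the two functors, over $k((s))$. Their ratio is an element $\gamma\in G_X(k((s)))$ with the stated property. We multiply it on the left by an element of $G_X(k)$ to bring it into $G_X^0$.
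\end{proof}

We will use an unramified twist. For $m\geq1$ let $B=k[z]/(z^m-1)$, and let $X[m]$ be $X\otimes_kB$ with the operator $\tau\otimes z$. Then $X[m]=X\otimes\mathbf 1[m]$. The group of $\mathbf 1[m]$ is finite, since $\mathbf 1[m]$ is the algebra of functions on $\Z/m\Z$ with $\tau$ acting through a shift.

\subsection{Transversality}

In this subsection, groups are smooth linear algebraic groups over an algebraically closed field $C$ of characteristic $p$.

\begin{lemma}\label{lem:linear}
Let $V$ be an irreducible representation of $G$ on which $G^0$ acts nontrivially. Then every closed $G^0$-stable subgroup of $V^a$ is a linear subspace.
\end{lemma}

\begin{proof}
Fix a maximal torus $T$, and a norm on its character lattice invariant under the normalizer of $T$ in $G$. By Clifford's theorem, $V$ is a sum of nontrivial irreducible $G^0$-modules that are conjugate under this normalizer. So the largest norm of a weight is the same number $c>0$ for all of them.

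The additive polynomials on $V^a$ form the space $\bigoplus_{e\geq0}\mathcal A_e$, where $\mathcal A_e$ consists of the $p^e$-th powers of linear forms. In each composition factor of $\mathcal A_e$, the largest norm of a weight is $p^ec$. Thus distinct $\mathcal A_e$ have no common composition factor, and every $G^0$-stable space of additive polynomials is graded. A closed subgroup of $V^a$ is cut out by additive polynomials (apply \cite[Theorem 3.4.7]{Spr} to the quotient). If it is $G^0$-stable, it is therefore cut out by linear forms.
\end{proof}

\begin{prop}\label{prop:transversal}
Let $G\subset\GL(\Vt)$ be a closed subgroup with $\Vt^G=0$. Let $V\subset\Vt$ be an irreducible submodule such that $G$ acts trivially on $\Vt/V$. Let $\gamma\in G^0(C((s)))$ and $F=\{u\in\Vt:\gamma u\in\Vt[[s]]\}$. Assume that
$$F+V=\Vt,\qquad\dim\Vt/F=\dim\Vt/V>0.$$
Let $\cT\subset\Hom(\Vt/V,V)$ be the group of translations, that is, the kernel of $G\to\GL(V)$.
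\begin{enumerate}
\item If the character $\det V$ has infinite order, then $\cT=\Hom(\Vt/V,V)$.
\item Let $Y$ be a complement of $V$. Suppose that $Y$ is fixed pointwise by some $\phi\in G$ that does not have the eigenvalue $1$ on $V$. Then $gY\cap F=0$ for some $g\in G^0$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $V\not\subset F$, the group $G^0$ acts nontrivially on $V$. So $V^{G^0}=0$. If $u\in\Vt^{G^0}$ and $g\in G$, then $gu-u\in V^{G^0}$. Hence
\begin{equation}\label{eq:noinv}
\Vt^{G^0}=\Vt^G=0.
\end{equation}
By Lemma \ref{lem:linear}, $\cT$ is a linear $G$-submodule. By Schur's lemma, $\cT=\Hom(\Vt/V',V)$ for some subspace $V'\supset V$. The image $G'$ of $G$ in $\GL(V')$ acts faithfully and irreducibly on $V$, so $G'^0$ is reductive.

1. The radical $S$ of $G'^0$ is a nontrivial normal torus, so $V^S=0$. Then $V'^S$ is a $G$-stable complement of $V$ in $V'$, and it is fixed by $G$. Hence $V'=V$.

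2. Put $Y'=Y\cap V'$. It is enough to find $g\in G^0$ with $gY'\cap F=0$. Indeed, $\cT\subset G^0$ fixes $gY'$ and moves a basis of a complement of $gY'$ in $gY$ by arbitrary vectors of $V$, and $V$ surjects onto $\Vt/F$. So suppose that $gY'\cap F\neq0$ for all $g\in G'^0$.

\smallskip
$\bullet$ \emph{$Y'$ is fixed by a maximal torus.} We may replace $\phi$ by its semisimple part. By \cite[Theorem 7.5]{Ste}, it normalizes a maximal torus $T$ of $G'^0$. The space $V'^T$ is $\phi$-stable and surjects onto $V'/V$. Its $\phi$-fixed part also surjects onto $V'/V$, since $\phi$ is semisimple. The $\phi$-fixed part of $V'$ is $Y'$, so $Y'\subset V'^T$.

\smallskip
$\bullet$ \emph{Some nonzero $u\in Y'$ satisfies $G^0u\subset F$.} A $T$-fixed vector in any representation has a closed $G'^0$-orbit. Indeed, its orbit under a Borel subgroup containing $T$ is the orbit of a unipotent group, hence closed, and the flag variety is complete.

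For $u\in Y'$, let $H_u$ be the identity component of its stabilizer in $G'^0$. Suppose $H_u=H_{u'}$. Then the projection from the orbit of $(u,u')$ to the orbit of $u$ is an equivariant map of homogeneous spaces with finite fibres, so it is finite. Both orbits are closed. Hence the coordinates of $hu'$, as functions of $h\in G'^0$, are integral over the algebra generated by the coordinates of $hu$. Taking $h=\gamma g$, we see that $gu\in F$ implies $gu'\in F$.

Only finitely many closed connected subgroups of the reductive group $G'^0$ contain $T$ \cite[13.20]{Bor}. So there are nonzero $u_1,\ldots,u_a\in Y'$ such that the closed sets $\{g:gu_i\in F\}$ cover $G'^0$. One of them is all of $G'^0$.

\smallskip
$\bullet$ \emph{Contradiction.} The element $\gamma$ acts by a matrix over $C[[s]]$ on the span $X$ of $G^0u$, hence on all its subquotients. Write $V=V_1\oplus\cdots\oplus V_e$ for the isotypic decomposition under $G^0$, with $V_1\not\subset F$. Then $X$ and $V_1$ have no common composition factor. So the $V_1$-component of $gu-u$ vanishes for all $g\in G^0$.

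The group $G$ permutes the $V_i$ transitively and fixes $u$ modulo $V$. Hence for each $i$ there is $v_i\in V_i$ such that the $V_i$-component of $(g-1)(u+v_i)$ vanishes for all $g\in G^0$. Then $u+\sum v_i$ is fixed by $G^0$. It is nonzero because $u\notin V$. This contradicts \eqref{eq:noinv}.
\end{proof}

\subsection{$P$-adic logarithms}

Fix a prime $P$ of degree $d$. A \textit{formal section} of $X$ is an element of $\prod_{P(\zeta)=0}X\otimes k_\zeta$. It is \textit{convergent} if its coordinates converge on punctured discs of $\CP$ around the roots of $P$. Since $|P(\theta_j)|=|P(\theta)|^{q^j}\to0$, a convergent section can be evaluated at $\theta_j$ for all large $j$.

\begin{lemma}\label{lem:conv}
A formal section $y$ is convergent if $(1-\tau)y$ is.
\end{lemma}

\begin{proof}
Work in a basis of $X$ that is a basis of $\widehat X_P$, so that the matrix of $\tau$ is bounded near the roots of $P$. After subtracting an element of $X$, we may assume $y\in\m_P\widehat X_P$. Then $y=\sum_{i\geq0}\tau^i(1-\tau)y$. On sections that vanish at the roots, $\tau$ has norm $O(\rho^{q-1})$ for the supremum norm on the discs of radius $\rho$. So the series converges for small $\rho$.
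\end{proof}

\begin{theorem}[Fernandes]\label{th:fernandes}
Let $K'/K$ be finite and $D\geq2$. Let $f$ be a vector of power series in $K'[[s]]$ that converge near $0$ in $\CP$, with $f(s^D)=\Psi(s)f(s)$ for an invertible matrix $\Psi$ over $K'(s)$. Let $a\in k$ with $0<|a|<1$, and suppose that no $a^{D^i}$, $i\geq0$, is a pole of $\Psi$ or $\Psi^{-1}$. Then
$$\trdeg_kk(f(a))=\trdeg_{k(s)}k(s)(f).$$
\end{theorem}

\begin{proof}
This is \cite[Théorème 1.1]{Fer}, applied to the subfield $\F_q(1/P)$ of $K$ and its infinite place.
\end{proof}

\begin{prop}\label{prop:generic}
Let $y$ be a formal section of $X$ fixed by a power of $\tau$, and convergent. For large $j$, let $u\in\bV(X)\otimes\CP$ be the element whose value at $\theta_j$ is $y(\theta_j)$. Then every polynomial over $k$ that vanishes at $u$ vanishes on $G_X^0(\CP)\,u$.
\end{prop}

\begin{proof}
If $\tau^ey=y$, then $\sum_{i<e}\tau^iy\otimes z^i$ is an invariant section of $X[e]$. Identity components act trivially on $\bV(\mathbf 1[e])$. So by projecting to the coefficient of $z^0$ we reduce to the case $\tau y=y$. Then $u$ does not depend on $j$.

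Let $I\subset\Sym X^\vee$ be the ideal of polynomials that vanish at $y_\zeta$ for all roots $\zeta$ of $P$. It is $\tau$-stable. Applying $\bV$ to its parts of bounded degree, we get a $G_X$-stable ideal of $\Sym\bV(X)^\vee$ with the same Hilbert function. Its zero set $Z$ contains $u$, and
$$\dim Z=\max_\zeta\trdeg_{k(x)}k(x)(y_\zeta).$$

Choose $\zeta$ attaining the maximum, and put $s=x-\zeta$. In a basis of $X$ that is a basis of $\widehat X_P$, the equation $\tau^dy=y$ reads $y_\zeta(s)=\Phi_d(s)y_\zeta(s^{q^d})$, with $\Phi_d$ regular at $0$. It determines $y_\zeta$ from its constant term, so the coefficients of $y_\zeta$ lie in a finite extension of $K$. Apply Theorem \ref{th:fernandes} at $a=\theta_j-\zeta$, for a large $j$ such that $\theta_j$ is close to $\zeta$. We get $\trdeg_kk(u)=\dim Z$. So $u$ is a generic point of an irreducible component of $Z$, and this component is stable under $G_X^0$.
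\end{proof}

Let $N$ be admissible. Inside the generalized $1$-eigenspace of $\tau$, choose a subspace $D$ such that
$$\Nh_P=D\oplus(1-\tau)\Nh_P.$$
If $Z_P(N,1)\neq0$, then $D=0$. We change each $y_{i,P}$ by an element of $\Nh_P$ so that
\begin{equation}\label{eq:defect}
\delta_i:=y_{i,P}-\tau y_{i,P}-b_i\in D.
\end{equation}
The formal section $y_{i,P}+e_i$ of $\Nt$ is then killed by a power of $\tau-1$. So it is fixed by a power of $\tau$. By Lemma \ref{lem:conv} it is convergent, and so are the elements of $D$. For large $j$ we define
$$\Log_{P,j}(\mu_i):=y_{i,P}(\theta_j)-y_{i,\theta_j}(\theta_j)\in\Lie_j(N)\otimes\CP.$$
We say that $N$ is \textit{nondegenerate at $P$} if, for some choice of the $\mu_i$, $b_i$ and $y_i$ as above, these $n$ vectors form a basis for all large $j$.

\begin{theorem}[Non-vanishing of the regulator]\label{th:regulator}
Let $N$ be simple and admissible.
\begin{enumerate}
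\item If $N$ has good reduction at $P$ and $Z_P(N,1)\neq0$, then $N$ is nondegenerate at $P$.
\item If $N$ does not have weight zero and $m$ is a power of $p$, then $N[m]$ is nondegenerate at every prime.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $n\geq1$. We start with a reduction that is valid for any admissible module. Put $V=\bV(N)$, $\Vt=\bV(\Nt)$, $F=\Fil\Vt$ and $G=G_{\Nt}$, and extend scalars to $\CP$ without changing the notation. The families $w_i=(y_{i,\theta_j}+e_i)_j$ lie in $F$ and give a basis of $\Vt/V$. So $F+V=\Vt$, and
$$\Vt/F=V/\Fil V\simeq\Lie_j(N)$$
has dimension $n$. Let $u_i\in\Vt$ have value $y_{i,P}(\theta_j)+e_i$ at $\theta_j$. The $u_i$ span a complement $Y$ of $V$, and the class of $u_i$ in $\Vt/F$ is $\Log_{P,j}(\mu_i)$. The determinant of $n$ vectors modulo $F$ is a polynomial over $k$. By Proposition \ref{prop:generic} applied to $\Nt^n$, it suffices to show that
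\begin{equation}\label{eq:goal}
gY\cap F=0\quad\text{for some }g\in G^0.
\end{equation}
Now let $N$ be simple. It is not $\mathbf 1$, since $n\geq1$. So $\Vt^G=0$ by Lemma \ref{lem:nonsplit}. With Lemma \ref{lem:gamma}, we are in the setting of Proposition \ref{prop:transversal}.

1. Every $X$ in the category generated by $\Nt$ has good reduction at $P$. On $\widehat X_P/\m_P\widehat X_P$ the map $\tau^d$ is linear and commutes with $\tau$. It lifts uniquely to a $\tau$-invariant formal section $\hat\phi_X$ of $X\otimes X^\vee$. By uniqueness, $\hat\phi$ is functorial and compatible with tensor products. It is convergent by Lemma \ref{lem:conv}, so its values at the $\theta_j$ define an element $\phi\in G(\CP)$.

Here $D=0$, so $y_{i,P}+e_i$ is $\tau$-invariant. Its image under $\hat\phi-1$ is $\tau$-invariant and vanishes modulo $\m_P$, hence is zero. Thus $\phi$ fixes $Y$ pointwise. The characteristic polynomial of $\hat\phi_N$ has $\sigma$-invariant, hence constant, coefficients. So $\det(1-z^d\phi\mid V)=Z_P(N,z)$, which does not vanish at $1$. Proposition \ref{prop:transversal}.2 gives \eqref{eq:goal}.

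2. The ring $B=k[z]/(z-1)^m$ is local. A Stark unit of $N[m]$ is the same as a $k$-linear map $\mu:W/W_\tors\to B$ with $z\mu(\kappa\omega)=\mu(\omega)$. These form a free $B$-module of rank $n$, whose reduction modulo $z-1$ is the space of Stark units of $N$. Choose pairs $(b,y)$ for a $B$-basis and extend $B$-linearly. Only then normalize at $P$ as in \eqref{eq:defect}, which does not change the elements $b$. Now $B$ acts on $\widetilde{N[m]}$ by endomorphisms, and the quotient by $z-1$ is a choice of $\Nt$.

Let $G_m$ be the group of $\widetilde{N[m]}$. Then $G_m^0$ surjects onto $G^0$, and it acts on $\bV(N[m])$ as on $V^m$. By Proposition \ref{prop:transversal}.1, $G^0$ contains a translation that induces a bijection $\Vt/V\to\Lie_j(N)$. Any lift $\xi\in G_m^0$ of it is again a translation, and it is $B$-linear. By Nakayama's lemma, $\xi$ induces a bijection onto $\Lie_j(N[m])=\Lie_j(N)\otimes B$.

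By Lemma \ref{lem:linear}, $G_m^0$ contains the translations $\lambda\xi$ for all $\lambda\in\CP$. After translating by $\lambda\xi$, the determinant of our $mn$ vectors is a polynomial in $\lambda$ with nonzero leading coefficient. This gives \eqref{eq:goal} for $N[m]$.
\end{proof}

\section{Order of vanishing of $L_P(M,z)$}

Let $N$ be admissible. Fix $\rho\in|\CP^\times|$ with $\rho^q<|P(\theta)|<\rho$. For $j\geq0$, consider the affinoid
$$X_j=\{x\in\PP^1(\CP):|P(x)|\geq\rho^{q^j}\}.$$
The map $x\mapsto x^q$ sends $X_j$ onto $X_{j+1}$, and $X_j$ contains $\theta_i$ if and only if $i<j$. Let $\cB$ be the Banach space of analytic sections of $\cN^\vee\otimes\Omega^1$ on $X_0$. By Lemma \ref{lem:lattices}.3 it contains $W\otimes_k\CP$. Since $\tau$ has no pole on $X_0$, the operator $\kappa$ maps $\cB$ continuously to the sections on $X_1$. So it is compact on $\cB$.

\begin{prop}\label{prop:trace}
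We have $\Lambda_P(N,z)=\det(1-z\kappa\mid\cB)$.
\end{prop}

\begin{proof}
Let $R$ be the ring of functions of $\PP^1_{\F_q}$ with poles only at $P$. Both $R$ and $\Omega^1_R$ are free of finite rank over $\F_q[u]$, where $u=1/P(x)$. The bundle $\cN$ is free over the principal ideal domain $R\otimes k$. Multiplying basis elements by the powers of $u$, we get an orthogonal basis of $\cB$.

Approximate the matrix of $\tau$, uniformly on $X_0$, by matrices over $R\otimes\CP$. For such a matrix, $\kappa$ strictly lowers the degree in $u$ beyond some bound. So its Fredholm determinant equals its determinant on the forms of degree at most that bound. Anderson's trace formula (\cite{And}, \cite[Section 8.3]{BP}) says that this determinant is the Euler product over the places $v\neq P$. The coefficients of the Euler product and of the Fredholm determinant depend continuously on the matrix \cite[Proposition 8]{Ser}, so we can pass to the limit.
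\end{proof}

Let $\cE\subset\cB$ be the generalized $1$-eigenspace of $\kappa$. By \cite[Proposition 12]{Ser},
\begin{equation}\label{eq:dimE}
\dim\cE=\ord_{z=1}\Lambda_P(N,z).
\end{equation}
Its subspace $\cE_0=\cE\cap(W\otimes\CP)$ lies in $W_\tors\otimes\CP$ and has dimension $\ord_{z=1}h(N,z)$.

Every $\omega\in\cE$ can be written as $\kappa^i\omega_i$ with $\omega_i\in\cE$, for each $i$. So $\omega$ extends meromorphically to all the $X_i$, with poles only at $\theta_1,\theta_2,\ldots$. Moreover, $\omega$ is regular on $N_\alpha$ for every point $\alpha$ that is not a root of $P$. For non-periodic $\alpha$ this holds because $\tau^iN_\alpha\subset N_{\alpha^{1/q^i}}=\cN_{\alpha^{1/q^i}}$ for large $i$. In particular, for large $j$ the residue of $\omega$ at $\theta_j$ is a linear form on $\Lie_j(N)\otimes\CP$, and it vanishes only if $\omega$ has no pole there.

For a differential $\eta$, let $\oint_j\eta$ be the sum over the roots $\zeta$ of $P$ of the coefficient of $dx/(x-\zeta)$ in its Laurent expansion on the circle $|x-\zeta|=\rho^{q^j}$. We have $\oint_{j+1}\cC\eta=\oint_j\eta$. If $\eta$ is meromorphic on $X_j$ with no pole on these circles, the residue theorem reads
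$$\oint_j\eta+\sum_{\alpha\in X_j}\Res_\alpha\eta=0.$$

\begin{prop}\label{prop:rational}
Let $N$ be nondegenerate at $P$, and let $j$ be large. Suppose that $\omega\in\cE$ satisfies $(\kappa-1)\omega\in\cE_0$, and that $\oint_j\omega(\delta)=0$ for all $\delta\in D$. Then $\omega\in\cE_0$.
\end{prop}

\begin{proof}
Since $\cE$ has finite dimension, the bound on $j$ below does not depend on $\omega$. Put $\omega'=(\kappa-1)\omega$. Fix one of the Stark units $\mu_i$ and drop the index. Define
$$I_j(\omega):=\oint_j\omega(y_P)+\sum_{\alpha\in X_j}\Res_\alpha\omega(y_\alpha),$$
where the sum over the points $\alpha$ is finite. We compute $I_{j+1}(\omega)$ in two ways.

The form $\omega'$ is rational and torsion, so $I_{j+1}(\omega')=\mu(\omega')=0$. Using \eqref{eq:adj}, Proposition \ref{prop:units}.2 and \eqref{eq:defect}, we get
\begin{align*}
I_{j+1}(\omega)=I_{j+1}(\kappa\omega)&=\oint_j\omega(\tau y_P)+\sum_{\alpha\in X_j}\Res_\alpha\omega(\tau y_{\alpha^q})\\
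&=I_j(\omega)-\oint_j\omega(\delta)-\Big(\oint_j\omega(b)+\sum_{\alpha\in X_j}\Res_\alpha\omega(b)\Big)\\
&=I_j(\omega).
\end{align*}
On the other hand, $\theta_j$ is the only possible pole in $X_{j+1}\setminus X_j$. So
$$I_{j+1}(\omega)=I_j(\omega)+\Res_{\theta_j}\omega(y_{\theta_j}-y_P).$$
Hence the residue of $\omega$ at $\theta_j$ kills every $\Log_{P,j}(\mu_i)$. By nondegeneracy, $\omega$ has no pole at $\theta_j$. Since $\omega=\kappa\omega-\omega'$, it has no pole at $\theta_{j+1},\theta_{j+2},\ldots$ either.

Thus $\omega$ is holomorphic on punctured discs around the roots of $P$. For convergent $m\in\Nh_P$, the number $\ell(m)=\oint_i\omega(m)$ is independent of $i$ for large $i$. The linear form $\ell$ vanishes on $D$. It also satisfies
$$\ell(\tau m)=\oint_{i+1}(\kappa\omega)(m)=\ell(m)+\oint_{i+1}\omega'(m)=\ell(m),$$
because $\omega'$ is regular on $\Nh_P$. By Lemma \ref{lem:conv}, every convergent element of $\Nh_P$ is of the form $\delta+(1-\tau)m$ with $\delta\in D$ and $m$ convergent. So $\ell=0$, which means that $\omega$ extends holomorphically across the roots of $P$. It is therefore a rational form, regular on every $N_\alpha$.
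\end{proof}

\begin{theorem}\label{th:simple}
Let $N$ be simple and admissible. Then $\Lambda_P(N,z)/h(N,z)$ is entire. Moreover:
\begin{enumerate}
\item if $N$ has good reduction at $P$, then every zero of this function in $k$ is a root of $Z_P(N,z)$;
\item if $N$ does not have weight zero, then its order at $z=1$ is at most $\ord_{z=1}Z_P(N,z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function is entire because $W_\tors\otimes\CP$ is a $\kappa$-stable subspace of $\cB$.

1. Replacing $\tau$ by $c\tau$ with $c\in k^\times$ does not change the lattices, and replaces $z$ by $cz$. So we may assume $Z_P(N,1)\neq0$, and must show $\cE=\cE_0$. Here $D=0$. By Theorem \ref{th:regulator}.1 and Proposition \ref{prop:rational}, the nilpotent operator $\kappa-1$ is injective on $\cE/\cE_0$. So this quotient is zero.

2. Let $m$ be a large power of $p$, so that $\kappa^m-1=(\kappa-1)^m$. The $\kappa$-invariant elements of the Banach space of $N[m]$ are identified with $\ker(\kappa^m-1\mid\cB)=\cE$. Those that lie in $W(N[m])\otimes\CP$ are identified with $\cE_0$. In the same way, the space $D$ for $N[m]$ has dimension
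$$\dim\ker\big(\tau^m-1\mid\Nh_P/\m_P\Nh_P\big)\leq\ord_{z=1}Z_P(N,z).$$
By Theorem \ref{th:regulator}.2 and Proposition \ref{prop:rational}, an invariant form of $N[m]$ that satisfies $\dim D$ linear conditions lies in $W(N[m])\otimes\CP$. Hence $\dim\cE/\cE_0\leq\dim D$, and we conclude by \eqref{eq:dimE}.
\end{proof}

\begin{theorem}\label{th:main}
Let $M$ be a $t$-motive, or any admissible $\tau$-module.
\begin{enumerate}
\item If $M$ has good reduction at $P$, then $L_P(M,z)/H(M,z)$ is entire, and its zeros in $k$ are roots of $Z_P(M,z)$.
\item If no constituent of $M$ has weight zero, then for every prime $P$,
$$\ord_{z=1}\big(L_P(M,z)/Z_P(M,z)\big)\leq r(M).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Comparing Euler factors with \eqref{eq:H}, we find
$$\frac{L_P(M,z)}{Z_P(M,z)H(M,z)}=\prod_i\frac{\Lambda_P(N_i,z)}{Z_P(N_i,z)\,h(N_i,z)}.$$
Part 2 follows from Theorem \ref{th:simple}.2. If $M$ has good reduction at $P$, then so have the $N_i$, and $Z_P(M,z)=\prod_iZ_P(N_i,z)$. So part 1 follows from Theorem \ref{th:simple}.1.
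\end{proof}

\section{Exceptional primes}

Let $M$ be the $t$-motive given by
$$\tau e_1=(\theta-x)e_2,\qquad\tau e_2=(\theta-x)^{-1}e_1.$$
It has good reduction at every prime. Put $A'=\F_{q^2}[\theta]$, and let $a\mapsto\bar a$ raise the coefficients to the power $q$. The map $\tau$ exchanges the two lines, and $\tau^2e_1=\frac{\theta-x^q}{\theta-x}e_1$. Hence
$$Z_Q(M,z)=\prod_{\pi\mid Q}\Big(1-\frac{\bar\pi}{\pi}z^{2\deg\pi}\Big),$$
where $\pi$ runs over the monic irreducible factors of $Q$ in $A'$. It follows that
\begin{equation}\label{eq:cm}
\frac{L_P(M,z)}{Z_P(M,z)}=\sum_{m\geq0}c_mz^{2m},\qquad c_m:=\sum_{\substack{a\in A'\text{ monic}\\ \deg a=m}}\frac{\bar a}{a}.
\end{equation}
We evaluate $c_m$ by interpolation, as is done for the power sums of Pellarin's $L$-series \cite{Per}.

\begin{lemma}\label{lem:cm}
We have $\displaystyle c_m=\prod_{i=1}^m\frac{\theta-\theta_{2i-1}}{\theta-\theta_{2i}}$.
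\end{lemma}

\begin{proof}
Given distinct $\beta_1,\ldots,\beta_m$, Lagrange interpolation gives $u_1,\ldots,u_m$ with
$$\sum_iu_i\beta_i^j=\theta^j\quad(0\leq j<m),\qquad\theta^m-\sum_iu_i\beta_i^m=\prod_i(\theta-\beta_i).$$
Take $\beta_i=\theta_{2i}$ and put $e(X)=X-\sum u_iX^{q^{2i}}$. Then $e'=1$, and the roots of $e$ are the $w\in A'$ of degree less than $m$. Next take $\beta_i=\theta_{2i-1}$ and put $f(X)=\sum u_iX^{q^{2i-1}}$. Then $f(w)=\bar w$ for these $w$, and $\deg f<\deg e$. So
$$\frac{\theta^m-f(X)}{e(X)}=\sum_w\frac{\theta^m-\bar w}{X-w}.$$
Now put $X=\theta^m$.
\end{proof}

\begin{theorem}\label{th:counter}
Let $P$ be a prime of degree $d$. If $d$ is even, then $L_P(M,z)/Z_P(M,z)$ has no pole at $z=1$. If $d$ is odd, and either $p\nmid d$ or the roots of $P$ have nonzero sum, then it has a pole of order $p^{v_p(2d)}$.
\end{theorem}

\begin{proof}
If $d$ is even, then $P=\pi\bar\pi$ with $\pi\neq\bar\pi$, so $Z_P(M,1)\neq0$.

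Let $d=2e+1$. Then $Z_P(M,z)=1-z^{2d}$, and we must show that $L_P(M,1)\neq0$. By \eqref{eq:cm},
$$L_P(M,1)=\lim_{l\to\infty}(c_{dl}+c_{dl+1}+\cdots+c_{dl+d-1}).$$
Let $\zeta$ be the root of $P$ with $|\theta-\zeta|<1$. Put $\eta_i=\zeta^{q^{2i}}$ and
$$\Pi_i=(\theta-\eta_{i+1})\cdots(\theta-\eta_{i+e}).$$
Both depend only on $i$ modulo $d$. We have $\theta_i-\zeta^{q^i}\to0$ and $\zeta^{q^{2i-1}}=\eta_{i+e}$. So Lemma \ref{lem:cm} gives
$$\frac{c_i}{c_{i-1}}=\frac{\Pi_i}{\Pi_{i-1}}\,(1+o(1)).$$
Hence $c_i/\Pi_i$ converges in $\CP$ to some $c\neq0$, and
$$L_P(M,1)=c\sum_{i=0}^{d-1}\Pi_i=c\,\big(d\,\theta^e-e\Tr(\zeta)\,\theta^{e-1}+\cdots\big).$$
If $p\mid d$, then $p\nmid e$. So this value is nonzero under either hypothesis.
\end{proof}

Primes whose roots have nonzero sum exist in every degree, by the normal basis theorem. So for odd $p$ the order in the conjecture takes infinitely many values for this one motive.

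\begin{remark}
The motive above has weight zero, but the inequality of Theorem \ref{th C} can also be strict. Let $q\geq3$ and consider
$$\tau e_1=\frac{1}{\theta-x}e_2,\qquad\tau e_2=e_1+\frac{\theta-1}{\theta-x}e_2.$$
The polynomial $Z_{\theta-1}=1-z-z^2/(\theta-1)$ has no root in $\overline\F_q$, and its leading coefficient is not constant. So no constituent has weight zero. We have $Z_\theta=(1-z)(1+z/\theta)$. Modulo $\theta$, the matrix of $\tau$ has degree $1<q-1$ in $u=1/x$ and is nilpotent at $u=0$. The trace formula then gives $L_\theta\equiv1\pmod\theta$. So $L_\theta/Z_\theta$ has a pole at $z=1$.
\end{remark}

\section{$P$-adic Dirichlet--Goss $L$-series}\label{sec:dirichlet}

We end with an example in rank one. Let $\eta_1,\ldots,\eta_s\in\overline\F_q$, and let $\chi(a)=a(\eta_1)\cdots a(\eta_s)$ be the corresponding Dirichlet character. For $n\geq1$ put
$$L_P(n,\chi,z)=\prod_{Q\neq P}\big(1-\chi(Q)Q^{-n}z^{\deg Q}\big)^{-1}.$$
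In \cite{KC} the zero at $z=1$ is shown to be simple for almost all $\chi$, and it is asked whether this holds for all $\chi$.

\begin{theorem}
For every $P$ and every $\chi$, the order of $L_P(n,\chi,z)$ at $z=1$ is $1$ if $n\equiv s\pmod{q-1}$, and is $0$ otherwise.
\end{theorem}

\begin{proof}
Let $N$ be the admissible module of rank one with
$$\tau e=\Phi e,\qquad\Phi=(\eta_1-x)\cdots(\eta_s-x)(\theta-x)^{-n}.$$
Each $Z_Q(N,z)$ has the form $1-cQ^{-n}z^{\deg Q}$ with $c\in\overline\F_q$, and $c=\chi(Q)$ whenever $\chi(Q)\neq0$. None of these factors vanishes at $1$. So $L_P(n,\chi,z)$ and $L_P(N,z)$ have the same order at $z=1$.

Give $k(x)$ the Gauss norm attached to an absolute value on $k$ with $|\theta|>1$. Then $\|\Phi\|<1$, the map $\sigma$ is an isometry, and $\cC$ has norm at most $1$. Hence $N$ does not have weight zero, and $h(N,1)\neq0$. By Theorem \ref{th:simple}.2, $\Lambda_P(N,1)\neq0$. So the order is that of $Z_\infty(N,z)$.

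Finally, $\nu_\infty(e)=(n-s)/(q-1)$. If this is an integer $a$, then $x^ae$ generates $N_\infty$ and $\tau$ acts on its class by $(-1)^{s-n}=1$, so $Z_\infty=1-z$. Otherwise $\nu_\infty$ is positive on $N_\infty$, and $Z_\infty=1$.
\end{proof}

\end{document}
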